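\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\title[Diagonalization by a blow-up]{Diagonalizing denormalized volume polynomials\\ by a blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ross and S\"uss that denormalized volume polynomials are closed under diagonalization. Identifying two variables amounts to blowing up the intersection of the two corresponding divisors.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
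The intersection numbers of nef divisor classes $D_1,\ldots,D_n$ on a $d$-dimensional projective variety $X$ have the generating function
\begin{equation}\label{eq:P}
  P(X;D_1,\ldots,D_n)=\sum_{|\alpha|=d}\left(D_1^{\alpha_1}\cdots D_n^{\alpha_n}\right)x_1^{\alpha_1}\cdots x_n^{\alpha_n}.
\end{equation}
A \emph{denormalized volume polynomial} is a limit of positive multiples of such generating functions. Its coefficients satisfy the Khovanskii--Teissier and the reverse Khovanskii--Teissier inequalities, so every operation preserving this class of polynomials is a source of further inequalities. This note concerns the operation of setting variables equal, and the following result of Ross and S\"uss \cite[Theorem~1.1]{RS}.

\begin{theorem}[Diagonalization]\label{thm:diagonalization}
For every denormalized volume polynomial
\[p(v_1,\ldots,v_k,x_1,\ldots,x_m)\in\RR[v_1,\ldots,v_k,x_1,\ldots,x_m],\]
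the polynomial $p(v_1,\ldots,v_k,u,\ldots,u)$ is a denormalized volume polynomial.
\end{theorem}

Our proof consists of one construction. To identify the variables belonging to two divisors $A$ and $B$, we blow up $A\cap B$ and replace the pair by the single divisor $A+B-E$, where $E$ is the exceptional divisor. For base-point-free divisors this realizes the diagonalization exactly, with no limit and no scalar factor.

\begin{theorem}[Birational realization]\label{thm:exact}
Let $D_1,\ldots,D_k,A_1,\ldots,A_m$ be base-point-free divisors on a projective variety $X$, with $m\geq1$, and let
\[p=P(X;D_1,\ldots,D_k,A_1,\ldots,A_m).\]
Then there are a projective variety $Y$, a birational morphism $\pi\colon Y\to X$ and a base-point-free divisor $H$ on $Y$ such that
\[p(v_1,\ldots,v_k,u,\ldots,u)=P(Y;\pi^*D_1,\ldots,\pi^*D_k,H).\]
\end{theorem}

The proof of Theorem~\ref{thm:diagonalization} in \cite{RS} multiplies a volume polynomial by a high power of a linear form, applies the differential operator of a Schubert polynomial, and takes two limits. It needs to know that such operators preserve volume polynomials \cite[Proposition~2.6]{RS}, and so does the proof by symbols of Grund and S\"uss \cite[Section~3]{GS}. Grund, Huh, Micha{\l}ek, S\"uss and Wang noticed that the argument for that proposition contains an unjustified irreducibility claim. They closed the gap by combining Kleiman's transversality theorem with a proof that the components of an intersection with a general translate are algebraically equivalent \cite[Lemma~2.1 and Corollary~2.4]{GHMSW}.

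The shortest earlier route that we know reverses all exponents, which turns Theorem~\ref{thm:diagonalization} into a statement about covolume polynomials. That statement is a case of a theorem of Aluffi \cite[Theorem~2.13]{Aluffi}, proved with Debarre's extension of the Fulton--Hansen connectedness theorem. A version without limits is \cite[Theorem~2.7]{GHMSW}, which again uses algebraic equivalence of components.

All these arguments cut the required variety out of a larger one, and then need a theorem to control its irreducible components. A blow-up of a variety is automatically irreducible, so for us this step disappears. We also use no differential operators, symbols or duality. What remains is the factorization of a difference of two powers, together with the projection formula.

Section~\ref{sec:preliminaries} lists the textbook facts that we use, and Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:applications} we recover the other three theorems from the introduction of \cite{RS}.

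\begin{remark}
The ingredients are classical. Separating two divisors by blowing up their intersection is the device in Fulton's proof that intersecting with divisors is commutative \cite[Section~2.4]{Fulton}. The sums $\sum_{a+b=j}A^aB^b$ that we have to realize are, up to sign, the Segre classes of $\cO(A)\oplus\cO(B)$ \cite[Sections~3.1--3.2]{Fulton}. The blow-up embeds in the projectivization of this bundle, and its intersection numbers can also be obtained from the theory of Segre classes \cite[Chapter~4]{Fulton}. Projective bundles are used to produce volume polynomials in \cite[Section~2.4]{NW}, for example. There is also a convex counterpart of our formula: the volume of the convex hull of two anti-blocking bodies in opposite orthants is the sum of their mixed volumes \cite[Section~2]{AASS}. Our contribution is the observation, which we have not seen elsewhere, that this blow-up proves Theorem~\ref{thm:diagonalization}.
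\end{remark}

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Notation and Conventions}
We work over an algebraically closed field of any characteristic. Varieties are reduced and irreducible, and divisors are Cartier divisors. Nef classes may have real coefficients. A divisor $D$ is called \emph{free} if $|D|$ is base-point-free. Free divisors are nef and have free pullbacks. The zero divisor counts as effective. For $\alpha\in\NN^n$ we use the multi-index notation $|\alpha|$, $\alpha!$ and $x^\alpha$. Limits of polynomials are taken coefficientwise, with the degree and the variables fixed.

The proof of the main theorem uses the following standard facts, in which $X$ is a projective variety of dimension $d$.
\begin{enumerate}
\item[(F1)] Let $\pi\colon Y\to X$ be the blow-up along a closed subscheme $Z\subsetneq X$. Then $Y$ is a projective variety, $\pi$ is birational, and the scheme $E=\pi^{-1}(Z)$ is an effective divisor \cite[Propositions~II.7.13 and~II.7.16]{Hartshorne}. If $Z$ is empty, then $Y=X$ and $E=0$.
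\item[(F2)] The intersection number of $d$ divisors on $X$ is symmetric, multilinear and invariant under linear equivalence. It vanishes if two of the divisors have disjoint supports \cite[Sections~2.3--2.5]{Fulton}.
\item[(F3)] Let $\pi\colon Y\to X$ be a birational morphism of projective varieties, and let $C_1,\ldots,C_d$ be divisors on $X$. The projection formula \cite[Proposition~2.5(c)]{Fulton} gives
\[(\pi^*C_1\cdots\pi^*C_d)=(C_1\cdots C_d)\quad\text{and}\quad(E\cdot\pi^*C_1\cdots\pi^*C_{d-1})=0,\]
where $E$ is any effective divisor on $Y$ whose image is empty or has codimension at least two.
\item[(F4)] Every nef class on $X$ is a limit of ample rational classes \cite[Section~1.4]{Lazarsfeld}.
\end{enumerate}

\subsection{Volume polynomials and denormalized volume polynomials}
We use the terminology of \cite[Definition~2.1]{RS}.

\begin{definition}
A \emph{volume polynomial} is a limit of positive multiples of polynomials $(x_1D_1+\cdots+x_nD_n)^d$, where the $D_i$ are nef classes on a projective variety of dimension $d$. The \emph{normalization} $N$ is the linear map with $N(x^\alpha)=x^\alpha/\alpha!$. A \emph{denormalized volume polynomial} is a polynomial whose normalization is a volume polynomial.
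\end{definition}

The multinomial theorem gives $(\sum x_iD_i)^d=d!\,N(P(X;D_1,\ldots,D_n))$, so this agrees with the description in the introduction.

\begin{lemma}\label{lem:free}
Every denormalized volume polynomial is a limit of positive multiples of polynomials \eqref{eq:P} in which all $D_i$ are very ample divisors, and in particular free.
\end{lemma}
\begin{proof}
The polynomial \eqref{eq:P} depends continuously on the classes $D_i$, so by (F4) we may take them ample and rational. Multiplying all of them by a suitable integer $r>0$ makes them very ample, and multiplies \eqref{eq:P} by $r^d$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
We first merge two divisors into one.

\begin{proposition}\label{prop:blowup}
Let $A$ and $B$ be free divisors on a projective variety $X$ of dimension $d$. Then there are a projective variety $Y$, a birational morphism $\pi\colon Y\to X$ and a free divisor $H$ on $Y$ such that
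\begin{equation}\label{eq:merge}
 \left(H^j\cdot\pi^*C_1\cdots\pi^*C_{d-j}\right)=\sum_{a+b=j}\left(A^a\cdot B^b\cdot C_1\cdots C_{d-j}\right)
\end{equation}
for all $0\leq j\leq d$ and all divisors $C_1,\ldots,C_{d-j}$ on $X$.
\end{proposition}
\begin{proof}
Replace $A$ by any member of $|A|$, and $B$ by a member of $|B|$ that contains no component of $A$. This is possible because $B$ is free, so the members containing a given component form a proper linear subspace of $|B|$. The scheme $A\cap B$ is then empty or of codimension at least two. Let $\pi\colon Y\to X$ be its blow-up, with $E=\pi^{-1}(A\cap B)$ as in (F1). From now on we write $A$ and $B$ also for their pullbacks to $Y$, and we set
\[A'=A-E,\qquad B'=B-E,\qquad H=A+B'=B+A'.\]

Let $f,g,e$ be equations of $A,B,E$ in the local ring of a point of $Y$. By the definition of $E$ we have $(f,g)=(e)$, so $f/e$ and $g/e$ are regular and generate the unit ideal. Hence \emph{$A'$ and $B'$ are effective and disjoint}. Both assertions about $H$ follow from this.

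First, as $A$ and $B$ are free, the base locus of $H=A+B'$ lies in $B'$, and the base locus of $H=B+A'$ lies in $A'$. So $H$ is free.

Second, $B'\cdot(H-B)=B'\cdot A'=0$ by (F2). Thus $H$ may be replaced by $B$ in any intersection product that has a factor $B'$. Since $H-A=B'$, we get
\[
 H^j-A^j=B'\cdot\sum_{a+b=j-1}A^aH^b=B'\cdot\sum_{a+b=j-1}A^aB^b,
\]
where the sums are empty for $j=0$. Substituting $B'=B-E$ gives
\[
 H^j=\sum_{a+b=j}A^aB^b\;-\;E\cdot\sum_{a+b=j-1}A^aB^b.
\]
Now intersect with $\pi^*C_1\cdots\pi^*C_{d-j}$. By (F3) the terms containing $E$ vanish, and the others give the right-hand side of \eqref{eq:merge}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:diagonalization} and~\ref{thm:exact}]
Let $p$ be as in Theorem~\ref{thm:exact} and let $d=\dim X$. There is nothing to prove for $m=1$. For $m=2$ and $|\iota|+j=d$, the coefficient of $v^\iota u^j$ in $p(v_1,\ldots,v_k,u,u)$ is
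\[\sum_{a+b=j}\left(A_1^a\cdot A_2^b\cdot D_1^{\iota_1}\cdots D_k^{\iota_k}\right).\]
By Proposition~\ref{prop:blowup}, applied to $A_1$ and $A_2$, this is the coefficient of $v^\iota u^j$ in $P(Y;\pi^*D_1,\ldots,\pi^*D_k,H)$. All these divisors on $Y$ are again free, so for larger $m$ we can repeat the step, identifying two variables at a time. This proves Theorem~\ref{thm:exact}.

Diagonalization commutes with scalar multiples and with limits. Therefore Theorem~\ref{thm:diagonalization} follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:free}.
\end{proof}

\begin{remark}
As an example, let $D,A,B$ be distinct lines in $\PP^2$. Then $P(\PP^2;D,A,B)$ is the sum of the six quadratic monomials in $v,x_1,x_2$, and its diagonalization is $v^2+2vu+3u^2$. The surface $Y$ is the blow-up of $\PP^2$ in one point. With $L=\pi^*D$ we have $H\sim 2L-E$, and indeed $(L^2)=1$, $(L\cdot H)=2$ and $(H^2)=3$.
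\end{remark}

\begin{remark}
Semiample divisors become free after multiplication by a common positive integer. Hence Theorem~\ref{thm:exact} also gives Theorem~\ref{thm:diagonalization} for the \emph{realizable} volume polynomials of \cite{GHMSW}, which are defined by semiample divisors and rational multiples, without taking limits.
\end{remark}

\section{Application to further operations}\label{sec:applications}
The following statements are \cite[Theorems~1.2--1.4]{RS}. The first and the last are deduced essentially as in that paper. Normalization has a separate proof there, but it too is a consequence of diagonalization. By Lemma~\ref{lem:free}, it suffices in each case to treat polynomials \eqref{eq:P} given by very ample divisors.

\begin{corollary}[Products]\label{cor:product}
If $f$ and $g$ are denormalized volume polynomials, then so is $fg$.
\end{corollary}
\begin{proof}
Suppose that $f$ and $g$ come from divisors on $X$ and $X'$. The pullbacks of all these divisors to $X\times X'$ have generating function $f(x)g(y)$. Use Theorem~\ref{thm:diagonalization} to set $y_i=x_i$ for one $i$ after another.
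\end{proof}

\begin{corollary}[Normalization]
If $f$ is a denormalized volume polynomial, then so is $N(f)$.
\end{corollary}
\begin{proof}
Let $f=P(X;D_1,\ldots,D_n)=\sum c_\alpha x^\alpha$. Form the generating function of the list of classes in which each $D_i/r$ is repeated $r$ times, and set the $r$ variables belonging to $D_i/r$ equal to $x_i$. By Theorem~\ref{thm:diagonalization} the result
\[\sum_\alpha c_\alpha x^\alpha\prod_{i=1}^n r^{-\alpha_i}\binom{\alpha_i+r-1}{\alpha_i}\]
is a denormalized volume polynomial. It tends to $N(f)$ as $r\to\infty$.
\end{proof}

\begin{corollary}[Truncation]
If $\sum c_\alpha x^\alpha$ is a denormalized volume polynomial, then so is $\sum_{\alpha\geq\beta}c_\alpha x^\alpha$ for every $\beta\in\NN^n$.
\end{corollary}
\begin{proof}
Let $\sum c_\alpha x^\alpha=P(X;D_1,\ldots,D_n)$ with $\dim X=d$. The monomial $x^\beta$ is the generating function of the hyperplane classes on $\prod_i\PP^{\beta_i}$. If $|\beta|\geq d$, the truncation is a non-negative multiple of it. If $|\beta|<d$, let $W$ be the intersection of $\beta_i$ general members of $|D_i|$ for all $i$. This is a variety by Bertini's theorem, which says that a general hyperplane section of a projective variety of dimension at least two is reduced and irreducible \cite[Th\'eor\`eme~6.3]{Jouanolou}. The truncation equals $x^\beta\cdot P(W;D_1|_W,\ldots,D_n|_W)$, so Corollary~\ref{cor:product} applies.
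\end{proof}

\end{document}
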